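# The directed homotopy hypothesis for Grandis's d-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The points and directed paths of a d-space form an (∞,1)-category. We prove that this construction identifies the homotopy theory of d-spaces with that of all small (∞,1)-categories. The equivalence is presented by a model structure on all d-spaces, Quillen equivalent to the Joyal model structure. We prove this both for arbitrary homotopies of directed paths and for Grandis's directed homotopies. In each case the main step is an ∞-categorical van Kampen theorem.

## 1. Introduction

A *d-space* [Gr] is a topological space with a set of *directed paths*. This set contains the constant paths and is closed under concatenation and nondecreasing reparametrisation. Let dTop be the category of d-spaces, with no separation axiom imposed. Let Cat∞ be the ∞-category of small (∞,1)-categories.

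The classical homotopy hypothesis identifies spaces with ∞-groupoids. The *directed homotopy hypothesis*, proposed by Porter [P1, P2] (see also [DGG]), asks whether directed paths similarly identify d-spaces with (∞,1)-categories. Directed topology uses two notions of homotopy between paths, so there are two functors to consider.

**The path category ΠX.** Let M_X(x,y) be the space of directed Moore paths from x to y. Its points are pairs (ℓ,γ), where ℓ ≥ 0, the map γ: [0,∞) → X is continuous, γ(0) = x, γ(u) = y for u ≥ ℓ, and t ↦ γ(ℓt) is directed. We use the usual topology on ℓ and the compact-open topology on γ. By rescaling, the space Path_X(x,y) of paths of length 1 is a deformation retract. The simplicial category ΠX has the points of X as objects, mapping spaces Sing M_X(x,y), and concatenation ∗ as composition.

**The directed singular complex SX.** Let

∇ⁿ = {1 ≥ t₁ ≥ … ≥ tₙ ≥ 0},

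with the coordinatewise order and with the nondecreasing paths as directed paths. Its vertices are v₀ < … < vₙ. Maps of ordinals act affinely, and each coordinate of the image is a coordinate of the source, or 0, or 1. Put (SX)ₙ = dTop(∇ⁿ,X). This simplicial set represents an object of Cat∞ through the Joyal model structure.

For F = Π or S, let W_F be the class of maps that F sends to equivalences in Cat∞.

**Theorem A.** *The functor Π induces an equivalence of ∞-categories*

dTop[W_Π⁻¹] ≃ Cat∞.

*Moreover, W_Π is the class of weak equivalences of a left proper, cofibrantly generated model structure on dTop. There is a Quillen equivalence sSet_Joyal ⇄ dTop whose right derived functor is equivalent to Π.*

**Theorem B.** *The same statements hold with S in place of Π. The homotopy category of SX is Grandis's fundamental category ↑Π₁X.*

One can also use *traces*, which are paths modulo reparametrisation. Call X *saturated* if a continuous path γ is directed whenever γφ is directed for some nondecreasing surjection φ of [0,1]. Call X *tame* if it is saturated, Hausdorff and Δ-generated, and its compact subspaces are metrisable.

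**Corollary C.** *The trace category functor induces an equivalence from tame d-spaces, localised at the maps inducing equivalences of trace categories, to Cat∞.*

### Previous results

- Grandis [Gr, Theorem 3.6] proved a van Kampen theorem for the ordinary category ↑Π₁X.
- The closest result is Gaucher's [Ga1]. He constructs a model structure on Δ-generated d-spaces whose weak equivalences are detected by ↑Π₁, and shows that ↑Π₁ preserves homotopy colimits. This is the 1-categorical level of Theorem B.
- Krishnan [K2] proves an equivalence between directed homotopy categories of cubical sets and of directed spaces. There every natural transformation counts as a homotopy, so categories are not distinguished up to equivalence.
- The stratified homotopy hypothesis [AFR, Ha, Wa] gives topological models for ∞-categories in which all endomorphisms are invertible. Nicotra [N] considers general ∞-categories through locally stratified spaces, but his adjunction is not an equivalence.

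To my knowledge, the equivalences with Cat∞, the two model structures, and the van Kampen theorems 4.1 and 6.2 are new. As is necessary for a comparison with Cat∞, the directed interval is not contractible here: it corresponds to the poset [0,1]. We do not treat the variant in [DGG], which replaces (∞,1)-categories by a weaker structure.

### Method

We follow Grandis's idea that d-spaces admit all pastings and that their categories of paths can be computed by pasting. We prove that Π and S send suitable cell attachments to pushouts in Cat∞. An attached cell also creates a continuum of new objects, which need not be equivalent to old ones. For Π, we show that these objects only factor existing arrows freely, so they never obstruct the extension of a functor.

Globes as directed cells are due to Gaucher and Goubault [GG]. Reversible collars are used in [Ga1], and edgewise subdivision is used for directed approximation in [K1].

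## 2. Preliminaries

Subspaces of d-spaces carry the induced directed paths. Colimits in dTop are formed in spaces. A path in a colimit is directed exactly when it has a finite subdivision into images of directed paths from the diagram [Gr, 1.1].

We use the following standard facts [L, C].

- The Joyal model structure on simplicial sets and the Bergner model structure on simplicial categories are left proper and present Cat∞. In both, coproducts and filtered colimits are homotopy colimits.
- The localisation of a model category has finite colimits, and its pushouts are the homotopy pushouts.

We regard Π and S as functors to Cat∞ whenever we speak of preserving colimits. Both preserve coproducts.

For a simplicial set K, let ΣK be the simplicial category with objects 0 and 1, with Hom(0,1) = K, and with no other nonidentity arrows. Put

𝒢 = {∅ → ∗} ∪ {Σ∂Δⁿ → ΣΔⁿ : n ≥ 0}.

These are maps between compact objects of Cat∞. A functor is an equivalence exactly when it is essentially surjective and fully faithful. Hence:

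**(E)** *A map f in Cat∞ is an equivalence if and only if every square in Cat∞ from a member of 𝒢 to f has a diagonal filler.*

**Lemma 2.1.** *Let f be a map of simplicial sets. Suppose that every commutative square u → f, with u a map of finite simplicial sets, factors as u → u′ → f with u′ a categorical equivalence. Then f is a categorical equivalence.*

*Proof.* The arrow f is a filtered colimit of such arrows u. By compactness, a square in Cat∞ from a member of 𝒢 to f factors through some u. It therefore factors through an equivalence, and so has a filler. Apply (E). ∎

The next lemma is a form of the approximation theorem of Waldhausen and Cisinski [C, §7.6].

**Lemma 2.2.** *Let F: 𝒜 → ℬ be a conservative functor between finitely cocomplete ∞-categories that preserves finite colimits. Suppose that every morphism Fx → b is equivalent under Fx to the image of a morphism x → x′. Then F is an equivalence.*

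*Proof.* Taking x initial shows that F is essentially surjective.

Given g: Fx → Fy, lift (g,id): F(x ⊔ y) → Fy to a morphism (p,q): x ⊔ y → z. Then q is an equivalence by conservativity, and F(q⁻¹p) ≃ g. So F is surjective on homotopy classes of maps.

The hypotheses pass to the functors on undercategories 𝒜_{w/} → ℬ_{Fw/}, so these are also surjective on homotopy classes. Given φ: ∂Dᵏ → Map(x,y), take w = ∂Dᵏ ⊗ x. Maps x → y under w are extensions of φ over Dᵏ. Thus every extension of Fφ over Dᵏ lifts, up to homotopy relative to the boundary. It follows that Map(x,y) → Map(Fx,Fy) is an equivalence. ∎

For a poset P, let P_ind be P with the indiscrete topology and with all nondecreasing functions [0,1] → P as directed paths. Write NP for the nerve.

**Lemma 2.3.** *The natural functor Π(P_ind) → P is an equivalence. So are the maps v: S(P_ind) → NP and v: S∇ⁿ → N∇ⁿ that send a simplex to its chain of vertices.*

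*Proof.* The space of directed paths from x to y in P_ind is indiscrete, and it is nonempty exactly when x ≤ y. This proves the first claim.

For the others, we use that a simplicial homotopy K × Δ¹ → K which is constant on vertices gives a natural equivalence in Cat∞. For α: [m] → [1], write λ: ∇ᵐ → [0,1] for the induced map.

An m-simplex σ of S(P_ind) is a monotone function ∇ᵐ → P. Put ⌊t⌋ = max{i : tᵢ = 1}, where t₀ = 1. This function ∇ᵐ → [m] is monotone and natural in [m], so it defines a section of v. Send (σ,α) to the function equal to σ(t) where λ(t) = 1, and to σ(v_⌊t⌋) elsewhere. This function is monotone because v_⌊t⌋ ≤ t. We obtain a homotopy, constant on vertices, showing that the section is inverse to v.

For ∇ⁿ, the affine simplices give a section of v. Let σ′ be the affine simplex with the same vertices as σ, and let μ = max(σ,σ′) coordinatewise. The maps (1−λ)σ + λμ and (1−λ)σ′ + λμ are monotone. They give homotopies from σ and from σ′ to μ that are constant on vertices. ∎

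## 3. From van Kampen to a model structure

In this section F is Π or S. Let 𝓘 be a set of inclusions of closed d-subspaces A ⊂ B, with B compact and metrisable.

A relative 𝓘-cell complex X → Y is a closed embedding, and the points of Y∖X are closed. By the description of paths in colimits, X has the induced directed structure. Hence every d-space is small relative to such maps. Also, a map from a compact space to a transfinite composite of such maps factors through some stage [Ho, §2.4]. So F preserves these transfinite composites.

**Proposition 3.1.** *Suppose that*

*(a) every map with the right lifting property against 𝓘 lies in W_F, and*

*(b) F preserves every pushout along a member of 𝓘.*

*Then dTop has a left proper, cofibrantly generated model structure with generating cofibrations 𝓘 and weak equivalences W_F. The functor F preserves pushouts along cofibrations.*

*Proof.* By (b), pasting of pushouts and transfinite induction, F preserves pushouts along relative 𝓘-cell complexes. The same then holds for their retracts. In particular, the relative 𝓘-cell complexes that lie in W_F are closed under pushout and transfinite composition.

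We construct generating trivial cofibrations by Smith's solution set argument [B]. Let 𝔠 be the cardinality of the continuum and let κ = 2^𝔠. Fix w: X → Y in W_F. Consider its restrictions w₀: X₀ → Y₀ to subspaces of cardinality at most κ.

*Claim: every such w₀ is contained in another one that lies in W_F.*

A simplex of SX, or of a mapping space of ΠX, involves at most 𝔠 points of X. So Fw is the filtered colimit of the maps Fw₀. The objects FX₀ and FY₀ have at most κ^𝔠 = κ simplices. Hence there are at most κ homotopy classes of squares from members of 𝒢 to Fw₀. Each has a filler in Fw, and therefore, by compactness, in some larger restriction. Taking a union, one restriction w₁ serves for all of them.

Iterate this 𝔠⁺ times, taking unions at limit stages. The final union w′ has cardinality at most κ. Every set of at most 𝔠 of its points lies in one stage, so Fw′ is the colimit of the stages. By compactness and (E), w′ lies in W_F. This proves the claim.

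Up to isomorphism, there is only a set of squares from a member A → B of 𝓘 to a map X₀ → Y₀ in W_F between d-spaces of cardinality at most κ. For each of them, factor

X₀ ⊔_A B → Z → Y₀

as a relative 𝓘-cell complex followed by a map with the right lifting property against 𝓘. Let 𝓙 be the set of the resulting maps X₀ → Z. They are relative 𝓘-cell complexes, and they lie in W_F by (a) and two-out-of-three. So all relative 𝓙-cell complexes have these two properties.

By the claim, every square from a member of 𝓘 to a map in W_F factors through a member of 𝓙. Hence a map in W_F with the right lifting property against 𝓙 also has it against 𝓘. The recognition theorem [Ho, Theorem 2.1.19] now gives the model structure. It is left proper because F preserves pushouts along cofibrations. ∎

Keep the hypotheses of Proposition 3.1. For a cosimplicial d-space A, let K ↦ K ⊗ A be the colimit-preserving functor on simplicial sets with Δⁿ ⊗ A = Aⁿ. If A is Reedy cofibrant, this functor sends monomorphisms to cofibrations, and the natural map

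colim_{Δⁿ→K} F(Aⁿ) → F(K ⊗ A)  (1)

is an equivalence. Indeed, both sides preserve coproducts, pushouts along monomorphisms and unions of skeleta. They agree on simplices, so induction on skeleta applies. The same argument gives colim_{Δⁿ→K} Δⁿ ≃ K in Cat∞.

Choose a Reedy cofibrant replacement A of [n] ↦ [n]_ind, and put RK = K ⊗ A. By (1) and Lemma 2.3, there is a natural equivalence

F(RK) ≃ K.  (2)

Thus R: sSet_Joyal → dTop preserves cofibrations and weak equivalences, and is left Quillen. If F induces an equivalence dTop[W_F⁻¹] → Cat∞, then (2) shows that R is a Quillen equivalence whose derived right adjoint is F.

For each of the two functors, it remains to choose 𝓘, verify (a) and (b), and prove that the induced functor is an equivalence.

## 4. A van Kampen theorem for path categories

For a space Z, the *globe* G(Z) is obtained from Z × [0,1] ⊔ {0,1} by identifying Z × {i} with i for i = 0,1. Its directed paths are the constant paths and the paths u ↦ (z,σ(u)) with z fixed and σ nondecreasing. A map G(Z) → X consists of two points a,b and a continuous map Z → Path_X(a,b). Put

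𝓘_Π = {∅ → ∗} ∪ {G(∂Dⁿ) → G(Dⁿ) : n ≥ 0},

where D⁰ = {0} and ∂D⁰ = ∅. A map with the right lifting property against 𝓘_Π is surjective and induces trivial Serre fibrations on path spaces. So (a) holds.

Fix n and write D = Dⁿ, D° = D∖∂D, K = Sing ∂D and L = Sing D. Fix a map G(∂D) → X with endpoints a,b, and put

Y = X ⊔_{G(∂D)} G(D).

For z ∈ D, let Φ_z be the path t ↦ (z,t) from a to b in Y.

We need one algebraic construction. Let 𝒞 be a simplicial category with a family of arrows f_z: a_z → b_z. Let 𝒞⁺ be the pushout that attaches a copy of the poset [0,1] to each f_z along the subposet {0 < 1}. Its new objects are the pairs (z,t) with 0 < t < 1.

Put (z,t)⁻ = a_z and (z,t)⁺ = b_z, and put x⁻ = x⁺ = x for old objects. Then

𝒞⁺(x,y) = 𝒞(x⁺,y⁻) ⊔ ε(x,y),  (3)

where ε(x,y) is a point if x = (z,s) and y = (z,t) with s ≤ t, and is empty otherwise. To see this, note that (3) defines a category in which entering and then leaving the z-th interval inserts f_z. This category has the required universal property.

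By (3), the construction preserves Dwyer–Kan equivalences. By left properness, it is therefore a homotopy pushout.

Let Tₙ = (ΣL)⁺, formed using the arrows z ∈ D° ⊂ L₀. The retraction [0,1] → {0 < 1} that sends every t < 1 to 0 gives a retraction Tₙ → ΣL. The paths Φ_z and their Moore subpaths define a functor Tₙ → ΠY.

**Theorem 4.1.** *The map ΠX ⊔_{ΣK} Tₙ → ΠY, with the pushout taken in Cat∞, is an equivalence.*

*Proof.* Let 𝒞 be the strict pushout ΠX ⊔_{ΣK} ΣL. It is a homotopy pushout because ΣK → ΣL is a cofibration. So 𝒞⁺ represents the pushout in the statement. The functor 𝒞⁺ → ΠY is bijective on objects. We show that it is a weak equivalence on mapping spaces.

The set e = D° × (0,1) = Y∖X is open in Y, and its compact subsets are closed in Y. A directed path γ in Y subdivides into directed paths of X and paths Φ_z∘σ with z ∈ D°. After merging pieces that meet in e, all interior subdivision points map to X.

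Thus γ⁻¹(e) ∩ [0,ℓ] has finitely many components, which we call *passes*. On a pass we have γ(u) = (z,τ(u)), with z constant and τ nondecreasing. The function τ tends to 0 at the left end unless the pass contains 0. It tends to 1 at the right end unless the pass contains ℓ. Call z the *label* of the pass and |z| its *radius*.

We use two continuous families of d-maps Y → Y, each fixing X pointwise. The first is

ρ_r(z,t) = (z / max(r,|z|), t), for 0 < r ≤ 1.

It removes the passes of radius at least r and divides the other radii by r. Note that ρ₁ = id.

For the second, fix 0 < δ ≤ 1/4 and put w(z) = δ(1−|z|). Writing w = w(z), let λ_z be 0 on [0,w], the identity on [2w,1−2w], 1 on [1−w,1], and linear on the two remaining intervals. Put

h_s(z,t) = (z, (1−s)t + sλ_z(t)), for 0 ≤ s ≤ 1.

These maps preserve the number of passes and their labels. Both families are jointly continuous, because products with locally compact Hausdorff spaces preserve quotient maps.

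In Steps 1–3 we fix x,y ∈ X and write M = M_Y(x,y).

**Step 1: continuity of passes.** List the radii of the passes of γ ∈ M as r₁(γ) ≤ r₂(γ) ≤ …, and continue the list with the value 1. We claim that every r_j is continuous.

Fix γ, and fix r ∈ (0,1) different from all its radii. In each of the m passes of radius less than r, choose an interval [p_j,q_j] with τ(p_j) < 1/2 < τ(q_j). Choose ℓ₀ > ℓ. The following conditions on γ′ ∈ M are open, and they hold for γ:

- The length of γ′ is less than ℓ₀.
- The path γ′ maps each [p_j,q_j] into {|z| < r} × (0,1), with second coordinate below 1/2 at p_j and above 1/2 at q_j.
- On the compact set [0,ℓ₀] ∖ ⋃(p_j,q_j), the path γ′ avoids the closed set {|z| ≤ r} × {1/2}.

Under these conditions each [p_j,q_j] lies in a pass of γ′ of radius less than r. These passes are distinct, since τ is monotone on a pass. By the third condition, γ′ has no other pass of radius at most r. So r_j(γ′) < r for j ≤ m and r_j(γ′) > r for j > m. This proves the claim.

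Let E_k ⊂ M be the subspace of paths with exactly k passes, now numbered in order of time. Taking r above all the radii shows that the labels z₁,…,z_k are continuous on E_k.

Let τ_j be the second coordinate on the j-th pass, extended by 0 before the pass and by 1 after it. Then τ_j depends continuously on γ ∈ E_k in the uniform norm. Indeed, given η > 0, choose the interval above with τ_j(p_j) < η and τ_j(q_j) > 1−η. For nearby paths, τ_j changes by less than η on [p_j,q_j]. By monotonicity, it changes by less than 2η everywhere.

**Step 2: paths with exactly k passes.** For k ≥ 1 put

Q_k = M_X(x,a) × M_X(b,a)^{k−1} × M_X(b,y).

Define c: Q_k × Dᵏ → M by

c(α,z) = α₀ ∗ Φ_{z₁} ∗ α₁ ∗ … ∗ Φ_{z_k} ∗ α_k.

We claim that c restricts to a fibre homotopy equivalence Q_k × (D°)ᵏ → E_k over (D°)ᵏ.

For γ ∈ E_k and w = w(z_j), the function

u ↦ τ_j(u) + wu/(3ℓ)

is strictly increasing. Let u_j⁻ and u_j⁺ be the times at which it equals 2w/3 and 1−w/3. They depend continuously on γ. They lie in the j-th pass, since

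τ_j(u_j⁻) ∈ [w/3, 2w/3] and τ_j(u_j⁺) ∈ [1−2w/3, 1−w/3].

Cutting h₁γ at these times gives a decomposition

h₁γ = α₀ ∗ (Φ_{z₁}σ₁) ∗ α₁ ∗ … ∗ (Φ_{z_k}σ_k) ∗ α_k,

which depends continuously on γ. Here α ∈ Q_k, and each σ_j is a nondecreasing Moore path from 0 to 1 in [0,1]. Put d(γ) = (α,z).

To deform the identity to cd, first apply h_s. Then rescale each σ_j to length 1 and interpolate linearly to the identity of [0,1]. The other composite dc only adds constant paths, of continuously varying lengths, to the ends of the α_j. Shrinking these gives dc ≃ id. All the homotopies preserve labels, which proves the claim.

**Step 3: endpoints in X.** Define open subsets of M by

M_k = {r_{k+1} > 0} for k ≥ 0, and O_k = {r_k < r_{k+1}} for k ≥ 1.

The sets M_k increase and cover M, and M_k = M_{k−1} ∪ O_k.

Consider the homotopy γ ↦ ρ_r γ with r = 1 − s + s·r_{k+1}(γ), for 0 ≤ s ≤ 1. For k = 0 it deformation retracts M₀ onto M_X(x,y). For k ≥ 1 it deformation retracts O_k onto E_k, and it preserves the condition r_k > 0. By Step 2, c therefore gives homotopy equivalences

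Q_k × (D°)ᵏ → O_k and Q_k × ((D°)ᵏ∖{0}) → O_k ∩ M_{k−1}.

A union of two open sets is a homotopy pushout. We may replace the pair ((D°)ᵏ, (D°)ᵏ∖{0}) by (Dᵏ, Dᵏ∖{0}), and then by (Dᵏ, ∂(Dᵏ)). Indeed, the inclusions between these pairs are homotopy equivalences on both terms, and c maps Q_k times each pair into (M_k, M_{k−1}). Thus c exhibits M_k as the homotopy pushout of

Q_k × Dᵏ ← Q_k × ∂(Dᵏ) → M_{k−1}.  (4)

In simplicial degree m, the category 𝒞 is obtained from ΠX by freely adjoining the elements of L_m∖K_m as arrows a → b. Let C_k ⊂ 𝒞(x,y) consist of the words with at most k new letters. Then C₀ = Sing M_X(x,y), and C_k is the pushout of

Sing Q_k × Lᵏ ← Sing Q_k × ∂(Lᵏ) → C_{k−1}.  (5)

Here ∂(Lᵏ) consists of the tuples with at least one entry in K. The map ∂(Lᵏ) → Sing ∂(Dᵏ) is a weak equivalence. To see this, replace (L,K) by the weakly equivalent pair (Δⁿ,∂Δⁿ), for which the map is the unit of the realisation adjunction.

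The functor 𝒞 → ΠY maps (5) to the singular complex of (4). By induction, C_k → Sing M_k is a weak equivalence for every k. Taking unions, so is 𝒞(x,y) → Sing M.

**Step 4: endpoints in e.** Let y = (z,t) ∈ e and let x ∈ Y be arbitrary. Paths from x to y that stay in e exist only when x = (z,s) with s ≤ t. They then lie in the closed set {z} × [s,t], so they form an open and closed subspace of M_Y(x,y). This subspace is contractible, and it corresponds to ε(x,y) in (3).

Let M′(x,y) be its complement. We claim that

M_Y(x,a) → M′(x,y), α ↦ α ∗ Φ_z|[0,t],

is a homotopy equivalence.

Choose δ so small that t ∈ [2δ,1−2δ] and every h_s fixes x. For γ ∈ M′(x,y), let τ be the second coordinate on the last pass, extended by 0 before it and by t after time ℓ. If p lies in that pass, all nearby paths map [p,∞) into e. So τ varies continuously with γ, as in Step 1.

Define u⁻ as in Step 2. Cutting there gives h₁γ = α ∗ (Φ_z σ), where α ∈ M_Y(x,a) and σ is a nondecreasing Moore path from 0 to t. The map γ ↦ α is a homotopy inverse. For one composite, use h_s and straighten σ. The other composite sends α to h₁α followed by a constant path, so shrink that path and use h_s.

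Symmetrically, for x = (z,s) ∈ e and any y, prefixing Φ_z|[s,1] is a homotopy equivalence from M_Y(b,y) to the space of paths from x to y that do not stay in e.

These two equivalences, Step 3 and formula (3) show that 𝒞⁺(x,y) → ΠY(x,y) is a weak equivalence for all x and y. ∎

## 5. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Apply Theorem 4.1 both to the given attaching map and to the identity of G(∂D). Pasting of pushouts gives

ΠY ≃ ΠX ⊔_{ΠG(∂D)} ΠG(D),

which is condition (b). Proposition 3.1 now gives the model structure. It also shows that the induced functor dTop[W_Π⁻¹] → Cat∞ preserves finite colimits. This functor is conservative, since every morphism of the localisation is equivalent to a map of d-spaces.

We verify the last hypothesis of Lemma 2.2. Let f: ΠX → 𝒟 be a map in Cat∞. Consider a square from ΣK → ΣL, which is equivalent to Σ∂Δⁿ → ΣΔⁿ, to f.

Since ΣK is cofibrant and ΠX is fibrant, the map ΣK → ΠX is represented by points a,b and a map K → Sing M_X(a,b). Up to homotopy, this comes from a map ∂D → Path_X(a,b), that is, from a map G(∂D) → X. Attach G(D) along it to obtain Y.

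By Theorem 4.1, the map f and the composite

Tₙ → ΣL → 𝒟

define an extension ΠY → 𝒟. For this extension, the given square has the filler ΣL → Tₙ → ΠY. A square from ∅ → ∗ is filled by adding a disjoint point.

Since Π preserves coproducts and pushouts along cofibrations, we can do this simultaneously for representatives of all homotopy classes of squares. Repeating the process gives relative cell complexes X = X₀ → X₁ → … and compatible maps ΠX_i → 𝒟.

Let X′ be the union. Then ΠX′ = colim ΠX_i, so f extends to f′: ΠX′ → 𝒟. By compactness, every square from a member of 𝒢 to f′ comes from a finite stage, and it is filled at the next stage. By (E), f′ is an equivalence.

Lemma 2.2 gives dTop[W_Π⁻¹] ≃ Cat∞. The Quillen equivalence follows from (2). ∎

*Proof of Corollary C.* The trace space is the quotient of Path_X(x,y), with its Δ-generated topology, by nondecreasing surjective reparametrisations. The singular complexes of the trace spaces form the trace category Tr X, and there is a natural functor ΠX → Tr X.

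Gaucher [Ga2] proves that, for tame X, the quotient maps from path spaces to trace spaces are trivial Serre fibrations. So ΠX → Tr X is an equivalence for tame X. This is our only use of [Ga2]. That paper also shows that the comparison fails for some Hausdorff saturated d-spaces.

Next, every 𝓘_Π-cell complex is tame. Its underlying space is built by attaching discs, so it is Hausdorff and Δ-generated. Each compact subset lies in a finite subcomplex, which is metrisable.

For saturation, induction on cells shows that every directed path subdivides into constant paths and paths Φ_zσ with z interior to some disc. Such a path Φ_z is not constant on any nondegenerate interval. So if γφ = Φ_zσ on an interval J, then σ is constant on the fibres of φ|J. Hence σ = σ′φ with σ′ continuous and nondecreasing, and γ = Φ_zσ′ on φ(J). Thus γ is directed.

Functorial cell replacement therefore lands in tame d-spaces. After localisation it is inverse to their inclusion into dTop. The result follows from Theorem A. ∎

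## 6. The directed singular complex

We first identify the homotopy category of SX. It is generated by the directed paths, with one relation for each directed 2-simplex and with constant paths as identities. These relations hold in ↑Π₁X, because ↑Π₁∇² is a poset [Gr, 3.4].

Conversely, the normalised concatenation α+β is the long edge of the 2-simplex

(t₁,t₂) ↦ (α+β)((t₁+t₂)/2),

whose short edges are α and β. Also, a directed homotopy with fixed endpoints is a directed square, which splits along its diagonal into two 2-simplices. So the homotopy category of SX is ↑Π₁X.

### Small simplices

For k ≥ 1, let Gr_k Δⁿ be the nerve of the poset of points of ∇ⁿ with coordinates in (1/k)ℤ. Let sd_k Δⁿ be the subcomplex of chains x₀ ≤ … ≤ x_m with ‖x_m − x₀‖_∞ ≤ 1/k. This is the edgewise subdivision.

Both constructions are cosimplicial in [n]. Both are Reedy cofibrant, because the two cofaces from degree 0 to degree 1 have disjoint images. They therefore extend to endofunctors Gr_k and sd_k of simplicial sets that preserve colimits and monomorphisms.

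**Lemma 6.1.** *The map sd_k K → Gr_k K is a categorical equivalence for every simplicial set K.*

*Proof.* By induction on skeleta, it suffices to treat K = Δⁿ. List the pairs x < y of grid points with ‖y−x‖_∞ > 1/k in nondecreasing order of ∑(yᵢ−xᵢ). For each pair in turn, adjoin all chains from x to y. If B is the nerve of the open interval (x,y) in the grid, this step is a pushout of the inclusion of joins

(x ⋆ B) ∪ (B ⋆ y) ⊂ x ⋆ B ⋆ y.  (6)

Let m be the coordinatewise minimum of y and x + (1/k,…,1/k). Then x < m < y. For every p in (x,y), the coordinatewise minimum p ∧ m also lies in (x,y). The inequalities p ≥ p ∧ m ≤ m show that B is weakly contractible. So {m} ⊂ B is anodyne.

To an inclusion B′ ⊂ B″, associate the inclusion

(x ⋆ B″) ∪ (B″ ⋆ y) ∪ (x ⋆ B′ ⋆ y) ⊂ x ⋆ B″ ⋆ y.

This operation respects pushouts, transfinite composites and retracts. It sends the horn Λʲ_i ⊂ Δʲ to the inner horn Λ^{j+2}_{i+1} ⊂ Δ^{j+2}. Hence it sends anodyne maps to inner anodyne maps.

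Now factor (6) by first adjoining the triangle x < m < y, which fills an inner horn. The remaining inclusion is the one associated with {m} ⊂ B. So (6) is inner anodyne. ∎

**Theorem 6.2.** *Let 𝒰 be an open cover of a d-space X. Let S^𝒰X ⊂ SX consist of the simplices whose image lies in a member of 𝒰. Then this inclusion is a categorical equivalence. In particular, if X = U ∪ V with U and V open, then*

SX ≃ SU ⊔_{S(U∩V)} SV *in* Cat∞.

*Proof.* We apply Lemma 2.1. After passing to images, a square as in that lemma is given by finite subcomplexes K ⊂ L ⊂ SX with K ⊂ S^𝒰X.

The vertices of ∇ⁿ give a natural map L → Gr_k L. Restricting singular simplices to the affine simplices spanned by chains of grid points gives a map Gr_k L → SX. It extends the inclusion of L, and it sends Gr_k K into S^𝒰X. For large k it also sends sd_k L into S^𝒰X, by the Lebesgue number lemma.

The square therefore factors through

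Gr_k K ⊔_{sd_k K} sd_k L → Gr_k L.

This map is a categorical equivalence by Lemma 6.1, left properness and two-out-of-three.

For the last assertion, S^𝒰X is the pushout of SU ← S(U∩V) → SV, and both maps are monomorphisms. ∎

### The model structure

Let I_nat be [0,1] with all paths directed. The functor S preserves products, and S(I_nat) is a contractible Kan complex. So S sends homotopy equivalences parametrised by I_nat to equivalences.

Write |K| = K ⊗ ∇ for the left adjoint of S. For a map u: K → L of finite simplicial sets, put

Cyl(u) = (|K| × I_nat) ⊔_{|K|×{1}} |L|.

Let 𝓘_S be the set of inclusions |K| × {0} ⊂ Cyl(u), one for each isomorphism class of u. We check the hypotheses of Proposition 3.1.

*(a)* Let p: X → Y have the right lifting property against 𝓘_S, and consider a square u → Sp. By adjunction it gives maps |K| → X and |L| → Y. Lift the composite Cyl(u) → |L| → Y to X, extending the given map on |K|. The square then factors through S Cyl(u) → S|L|, which is an equivalence. By Lemma 2.1, p lies in W_S.

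*(b)* Let Z be the pushout of |K| → Cyl(u) along a map |K| → X. Consider the open sets

- U₀ = |K| × [0,1) in Cyl(u),
- U = Z∖|L| in Z,
- V = Z∖X, which is also an open subspace of Cyl(u).

We have Cyl(u) = U₀ ∪ V and Z = U ∪ V. In both cases the intersection is |K| × (0,1). Theorem 6.2 and pasting of pushouts give

SZ ≃ SU ⊔_{SU₀} S Cyl(u).

Shrinking the cylinder coordinate gives deformation retractions of U₀ onto |K| and of U onto X, parametrised by I_nat. They are d-maps because the product with I_nat preserves colimits [Gr, Theorem 1.7]. Hence SZ ≃ SX ⊔_{S|K|} S Cyl(u), as required.

We obtain the model structure of Theorem B, and a left Quillen functor R = − ⊗ A with SR ≃ id by (2).

### The equivalence

It remains to connect RSX to X by natural weak equivalences. We have maps of cosimplicial d-spaces

∇ⁿ → (∇ⁿ)_ind ← [n]_ind,

given by the identity on points and by the inclusion of vertices. The first is a weak equivalence by Lemma 2.3.

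Recall that A is a Reedy cofibrant replacement of the right-hand object. Let B be a Reedy cofibrant replacement of ∇. Factor A ⊔ B → ∇_ind as a Reedy cofibration into an object H, followed by a levelwise weak equivalence. Then B → H is a Reedy trivial cofibration. So K ⊗ B → K ⊗ H is a trivial cofibration for every simplicial set K.

Using the composite SX ⊗ B → |SX| → X, define

X′ = X ⊔_{SX⊗B} (SX ⊗ H).

This gives natural maps

X → X′ ← SX ⊗ A = RSX,

and the first is a trivial cofibration. We show that the second is a weak equivalence.

Consider the following map of cosimplicial objects in Cat∞:

Δⁿ ≃ SAⁿ → SHⁿ ≃ SBⁿ ≃ S∇ⁿ.  (7)

Its composite with the equivalence v: S∇ⁿ → N∇ⁿ is the inclusion of vertices, naturally in [n]. The same is true of the adjunction unit Δⁿ → S∇ⁿ. So (7) is homotopic to the unit as a cosimplicial map.

By (1), the map S(RSX) → SX′ ≃ SX is therefore identified with

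colim_{Δⁿ→SX} Δⁿ → colim_{Δⁿ→SX} S∇ⁿ → SX.

By the triangle identity, this is the canonical map colim_{Δⁿ→SX} Δⁿ → SX, which is an equivalence.

Thus R and S induce inverse equivalences between Cat∞ and dTop[W_S⁻¹], and R is a Quillen equivalence. This proves Theorem B. ∎
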